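\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\rank{\operatorname{rank}}
\def\inte{\operatorname{int}}
\def\conv{\operatorname{conv}}
\def\lin{\operatorname{lin}}
\def\vertex{\operatorname{vert}}
\def\Im{\operatorname{Im}}
\def\Hom{\operatorname{Hom}}
\def\sign{\operatorname{sign}}
\def\V{\operatorname{V}}
\def\RR{{\mathbb R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Vertex maps via carriers]{Vertex maps between $\triangle$, $\Box$, and $\Diamond$ via carriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gubeladze and Love described the vertices of the polytopes of affine maps $\Hom(\Box_m,\triangle_n)$, $\Hom(\Diamond_m,\triangle_n)$, and $\Hom(\Diamond_m,\Diamond_n)$, where $\triangle$, $\Box$, $\Diamond$ stand for simplices, cubes, and crosspolytopes. We give short self-contained proofs of their three theorems. The first and the third follow by finding two coefficients of opposite signs. The second follows from a description of the vertices by matrices, which also improves the upper bound on their number. One clause of the second theorem was stated for an arbitrary target polytope. We prove it for simplices, show by an example that it fails in general, and prove a corrected general form.
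\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The affine maps from a polytope $P$ to a polytope $Q$ form a polytope $\Hom(P,Q)$. Its defining inequalities are immediate: each vertex of $P$ has to be sent into $Q$. Its vertices, the \emph{vertex maps}, are much harder to find. The general theory was set up by Bogart, Contois, and Gubeladze \cite{HOM}, and Gubeladze and Love \cite{GL} went on to treat simplices, cubes, and crosspolytopes. Their main results are \cite[Theorems 4.1, 5.4, and 6.1]{GL}. The proofs use smooth families of rotations, dual prisms, and the normal fans of intersections of translated crosspolytopes.

We derive all three theorems without these tools. Call the smallest face of $Q$ containing a point its \emph{carrier}. A vertex map $f$ is the only affine map that sends each vertex $v\in P$ into the carrier of $f(v)$. So, to identify $f$, it is enough to exhibit one simple map with this property, and no deformation has to be constructed.

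This principle is standard. It is a form of the perturbation criterion of \cite[Section 4]{HOM}, and Kharoof and Okay \cite{KO} use it systematically for fiber products of polytopes. The theorem on cubes also has an earlier incarnation in physics: Barrett \cite{Barrett} showed that each measurement on a single system in `box world' is a mixture of basic ones. Short and Barrett \cite[Theorem 2]{SB} reproved this by representing the measurement by nonnegative arrays, repeatedly subtracting basic measurements from the sum of these arrays, and then redistributing the outcomes. The idea of splitting off a basic map is thus already in their work. Our proof reads that map off from two coefficients of $f$ and needs none of the three steps. For the two theorems on crosspolytopes we know of no proofs other than those in \cite{GL}; the ideas we borrow are credited where they are used.

\medskip The results are arranged as follows.

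\smallskip\noindent$\centerdot$ Section \ref{cubetosimplex} lists the vertices of $\Hom(\Box_m,\triangle_n)$. All have rank at most one, which is \cite[Theorem 4.1]{GL}.

\smallskip\noindent$\centerdot$ Section \ref{Diamondtosimplex} identifies the vertices of $\Hom(\Diamond_m,\triangle_n)$ with certain matrices having at most one entry other than $\pm1$ in each row. From this we read off \cite[Theorem 5.4]{GL} and the estimates for the number of vertices.

\smallskip\noindent$\centerdot$ Section \ref{Diamondtodiamond} shows that a vertex map $\Diamond_m\to\Diamond_n$ whose image meets the interior is linear and sends vertices to vertices. This contains \cite[Theorem 6.1]{GL}.

\smallskip The statement of \cite[Theorem 5.4]{GL} needs two amendments. Its part (a) says that a rank $n$ vertex map from $\Diamond_m$ to any $n$-polytope $P$ restricts to an \emph{injective} vertex map on some $n$-dimensional sub-crosspolytope. We prove this for $P=\triangle_n$, the case needed for the description of $\Hom(\Diamond_m,\triangle_n)$, and we prove it for all $P$ with the word `injective' removed. As printed it is false (Example \ref{counter}). Its part (c) omits the case $n=2$, in which the condition in question holds vacuously.

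\section{Preliminaries}\label{Preliminaries}

We use only basic facts on faces of polytopes, for which see \cite{ZiPOL}. Throughout, $m,n\ge1$ and
$$
\Box_m=[-1,1]^m,\qquad\Diamond_m=\conv(\pm e_1,\ldots,\pm e_m),\qquad\triangle_n=\conv(p_0,\ldots,p_n),
$$
where $e_1,\ldots,e_m$ is the standard basis of $\RR^m$ and $p_0,\ldots,p_n$ is that of $\RR^{n+1}$. For $I\subset\{1,\ldots,m\}$ put $\Diamond(I)=\conv(\pm e_i\ |\ i\in I)$.

The \emph{rank} of $f\in\Hom(P,Q)$ is $\dim(\Im f)$. As in \cite{GL}, we write $\vertex(P,Q)$ for the set of vertex maps and $\vertex^{(k)}(P,Q)$ for those of rank $k$. The symbol $\inte$ means relative interior, $\lin F$ is the linear space parallel to the affine hull of $F$, and $\cong$ means affine isomorphism.

The carrier of $y\in Q$ is denoted by $[y]$. Since $y$ is interior to $[y]$, and a segment in $Q$ with midpoint $y$ lies in $[y]$, we have
\begin{equation}\label{direction}
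u\in\lin[y]\quad\Longleftrightarrow\quad y\pm\varepsilon u\in Q\ \text{ for all small }\varepsilon>0.
\end{equation}
In $\triangle_n$ the carrier of $y$ is $\conv(p_j\ |\ y_j>0)$. In $\Diamond_n$ it is $\conv(\sign(y_j)e_j\ |\ y_j\ne0)$ when $\|y\|_1=1$, and all of $\Diamond_n$ when $\|y\|_1<1$.

\section{Carrier criterion}\label{Carrier}

\begin{lemma}\label{criterion}
Let $f\in\Hom(P,Q)$.
\begin{itemize}
\item[(a)] $f$ is a vertex map if and only if $h=0$ is the only affine map from $P$ to $\lin Q$ with $h(v)\in\lin[f(v)]$ for all vertices $v\in P$.
\item[(b)] If $f$ sends vertices to vertices, then it is a vertex map.
\item[(c)] If $f$ is a vertex map and $g\in\Hom(P,Q)$ satisfies $g(v)\in[f(v)]$ for all vertices $v\in P$, then $f=g$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $f$ fails to be a vertex exactly when, for some $h\ne0$, the maps $f\pm\varepsilon h$ send $P$ into $Q$ for all small $\varepsilon>0$. This can be tested on the vertices of $P$, so (\ref{direction}) gives (a). In (b) all the spaces $\lin[f(v)]$ vanish. For (c) take $h=g-f$.
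\end{proof}

\section{$\vertex(\Box_m,\triangle_n)$}\label{cubetosimplex}

\begin{theorem}\label{boxtriangle}
The vertices of $\Hom(\Box_m,\triangle_n)$ are the constant maps with values $p_0,\ldots,p_n$ and the maps
$$
g_{ijk}(x)=\frac{1+x_k}2\,p_i+\frac{1-x_k}2\,p_j,\qquad 0\le i,j\le n,\quad i\ne j,\quad 1\le k\le m.
$$
In particular, every vertex map has rank $0$ or $1$.
\end{theorem}

\begin{corollary}
$\#\vertex(\Box_m,\triangle_n)=(n+1)(mn+1)$.\qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{boxtriangle}]
The listed maps are vertex maps by Lemma \ref{criterion}(b). Conversely, let $f$ be a vertex map. If $f$ is constant, its value is clearly a vertex of $\triangle_n$. Otherwise $f$ depends on some variable $x_k$. Let $b_0,\ldots,b_n$ be the coefficients of $x_k$ in the coordinates $f_0,\ldots,f_n$ of $f$. They sum to zero, so $b_i>0>b_j$ for some $i$ and $j$. For a vertex $v\in\Box_m$ we get
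\begin{align*}
f_i(v)&=f_i(v-2e_k)+2b_i>0&&\text{if }v_k=1,\\
f_j(v)&=f_j(v+2e_k)-2b_j>0&&\text{if }v_k=-1.
\end{align*}
In both cases $g_{ijk}(v)\in[f(v)]$. Hence $f=g_{ijk}$ by Lemma \ref{criterion}(c).
\end{proof}

\noindent\emph{Notice.} Taking the coefficients of $2f_1,\ldots,2f_n$ as coordinates on $\Hom(\Box_m,\triangle_n)$ turns the list in Theorem \ref{boxtriangle} into the realization given in \cite[Corollary 4.2]{GL}.

\section{$\vertex(\Diamond_m,\triangle_n)$}\label{Diamondtosimplex}

For any $f\in\Hom(\Diamond_m,Q)$ the point $f(0)$ is the midpoint of $f(e_i)$ and $f(-e_i)$ for every $i$. Therefore $\Im f$ lies in the face $G=[f(0)]$, and by Lemma \ref{criterion}(a)
\begin{equation}\label{reduction}
f\in\vertex(\Diamond_m,Q)\quad\Longleftrightarrow\quad f\in\vertex(\Diamond_m,G).
\end{equation}
So for $Q=\triangle_n$ it suffices to consider maps for which $c=f(0)$ has positive coordinates. These are exactly the maps
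$$
f_j(x)=c_j\Big(1+\sum_{i=1}^ma_{ij}x_i\Big),\qquad j=0,\ldots,n,
$$
where $c\in\inte(\triangle_n)$ and $A=(a_{ij})$ is an $m\times(n+1)$ matrix with entries in $[-1,1]$ and $Ac=0$. Here $\rank f=\rank A$. A row of $A$ is a \emph{sign row} if all its entries are $\pm1$. (The columns of $A$ are points of the dual cube $\Box_m$. This use of polarity appears in \cite[Lemma 5.1]{GL} for $m=n$; see also \cite{BF}.)

\begin{theorem}\label{matrices}
A map $f\in\Hom(\Diamond_m,\triangle_n)$ with $f(0)\in\inte(\triangle_n)$ is a vertex map if and only if
\begin{itemize}
\item[(i)] every row of $A$ has at most one entry other than $\pm1$, and
\item[(ii)] the sign rows of $A$ span a space of dimension $n$.
\end{itemize}
These maps form the set $\vertex^{(n)}(\Diamond_m,\triangle_n)$, and each is determined by its matrix.
\end{theorem}

To state the consequences we recall two counting functions from \cite{GL}. Let $\V(n)$ be the set of $n\times(n+1)$ matrices of rank $n$ with entries $\pm1$ whose kernel contains a positive vector. Equivalently, the columns are vertices of $\Box_n$ spanning an $n$-simplex with $0$ in its interior. Signed permutations of the rows act freely on $\V(n)$. If $\beta(n)$ is the number of orbits, then $\#\V(n)=2^nn!\beta(n)$. Next, let $\sigma(m,n)$ be the number of maps $\{1,\ldots,m\}\to\{\pm1,\ldots,\pm n\}$ whose absolute value takes all the values $1,\ldots,n$.

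\begin{theorem}\label{diamondtosimplex}
Let $m\ge n$.
\begin{itemize}
\item[(a)] For every $n$-polytope $P$ and every $f\in\vertex(\Diamond_m,P)$ there is an $n$-element set $I$ such that $f|_{\Diamond(I)}$ is a vertex map. If $P=\triangle_n$ and $\rank f=n$, this restriction is injective.
\item[(b)] Exactly $\sigma(m,n)\beta(n)$ maps $f\in\vertex^{(n)}(\Diamond_m,\triangle_n)$ have $\Im f\cong\Diamond_n$.
\item[(c)] Every $f\in\vertex^{(n)}(\Diamond_m,\triangle_n)$ has $\Im f\cong\Diamond_n$ if and only if $m=n$ or $n\le3$. Moreover, $\beta(1)=\beta(3)=1$ and $\beta(2)=0$.
\end{itemize}
\end{theorem}

In the notation of \cite[Theorem 5.4(a)]{GL}, the map $\nu_1$ is the inclusion $\Diamond_n\cong\Diamond(I)\subset\Diamond_m$, a vertex map by Lemma \ref{criterion}(b), and $\nu_2=f\circ\nu_1$.

\begin{corollary}\label{numberdiamondsimplex}
Put $N(m,k)=\#\vertex^{(k)}(\Diamond_m,\triangle_k)$. Then
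$$
\#\vertex(\Diamond_m,\triangle_n)=\sum_{k=0}^{\min(m,n)}\binom{n+1}{k+1}N(m,k).
$$
For $k=0,1,2,3$ the number $N(m,k)$ equals $1$, $2^m$, $0$, $\sigma(m,3)$, respectively. For $1\le k\le m$,
$$
\sigma(m,k)\beta(k)\le N(m,k)\le\frac{2^km!}{(m-k)!}\big((k+1)2^k\big)^{m-k}\beta(k).
$$
\end{corollary}

\begin{proof}
Sort the vertex maps by the face $[f(0)]$. By (\ref{reduction}) and Theorem \ref{matrices}, each $k$-face contributes $N(m,k)$ maps. The special values and the lower bound come from Theorem \ref{diamondtosimplex}(b,c). For the upper bound, choose the positions of $k$ independent sign rows in $\binom mk$ ways and the rows themselves in $2^kk!\beta(k)$ ways. This determines $c$. As $Ac=0$, each remaining row is determined by one position and the $k$ signs in the other positions.
\end{proof}

\noindent\emph{Notice.} The upper bound in \cite[Corollary 5.5(c)]{GL} has $\binom{2k+2}{k+2}$ in place of $(k+1)2^k$, and it follows from ours. Indeed, the ratio of the first number to the second is $1$ at $k=1$ and is multiplied by $\frac{2k+3}{k+3}>1$ in passing from $k$ to $k+1$.

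\medskip Both theorems rest on the next lemma. The spaces $V_i$ in it, and their use in Theorem \ref{diamondtosimplex}(a), are taken from the proof of \cite[Theorem 5.4(a)]{GL}. Similar criteria for maps from the cone over a square are in \cite{Jencova,ALM}.

\begin{lemma}\label{axes}
For $f\in\Hom(\Diamond_m,P)$ put $L_i^\pm=\lin[f(\pm e_i)]$ and $V_i=L_i^++L_i^-$. Then $f$ is a vertex map if and only if $L_i^+\cap L_i^-=0$ for all $i$ and $V_1\cap\cdots\cap V_m=0$.
\end{lemma}

\begin{proof}
A map $h$ as in Lemma \ref{criterion}(a) is a choice of vectors $h(\pm e_i)\in L_i^\pm$ such that the sum $h(e_i)+h(-e_i)=2h(0)$ does not depend on $i$. On the space of such $h$, the linear map $h\mapsto h(0)$ has image $\bigcap_iV_i$ and kernel isomorphic to $\prod_i(L_i^+\cap L_i^-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrices}]
Let $H\subset\RR^{n+1}$ be the hyperplane of vectors with coordinate sum zero, and let $a_i$ be the $i$-th row of $A$. The space $L_i^\pm$ consists of the vectors of $H$ supported on $S_i^\pm=\{j\ |\ 1\pm a_{ij}>0\}$. These two sets cover $\{0,\ldots,n\}$, and they overlap exactly where $|a_{ij}|<1$. So the conditions $L_i^+\cap L_i^-=0$ amount to (i).

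Assume (i). If $S_i^+\cap S_i^-=\{l\}$, then $V_i$ contains every $p_j-p_l$, so $V_i=H$. If $a_i$ is a sign row, then $V_i$ consists of the vectors with sum zero on each of $S_i^+$ and $S_i^-$, so $V_i=H\cap a_i^\perp$. Hence $\bigcap_iV_i=H\cap\ker B$, where $B$ is the matrix of sign rows. Since $c\in\ker B\setminus H$, this intersection is zero if and only if $\ker B=\RR c$, which is (ii). Now apply Lemma \ref{axes}.

For the last assertion, (ii) gives $\rank f=n$ and $\ker A=\RR c$, so $A$ determines $f$. Conversely, a map of rank $n$ has $[f(0)]=\triangle_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diamondtosimplex}]
(a) The subspaces $V_i$ of the $n$-dimensional space $\lin P$ intersect in zero. Choosing them one at a time so that the dimension of the intersection drops, we reach zero in at most $n$ steps. Enlarge the set of chosen indices to an $n$-element set $I$. Then $f|_{\Diamond(I)}$ is a vertex map by Lemma \ref{axes}. If $P=\triangle_n$ and $\rank f=n$, then $f(0)$ is interior, and the restriction has rank $n$ by Theorem \ref{matrices}.

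\medskip\noindent(b) We have $\Im f\cong\conv(\pm a_1,\ldots,\pm a_m)\subset[-1,1]^{n+1}\cap c^\perp$. Each $\pm a_i$ is a vertex of the last polytope, because $n$ of its coordinates are $\pm1$ and they determine the remaining one. So $\Im f$ has $2r$ vertices, where $r$ is the number of distinct rows of $A$ up to sign. By (ii), $r\ge n$, and $\Im f\cong\Diamond_n$ if and only if $r=n$.

The equality $r=n$ means that the rows of $A$ are, up to sign, the rows of a matrix from $\V(n)$, each occurring at least once. Every such $A$ satisfies (i) and (ii). There are $\beta(n)$ choices for the orbit of this matrix and, once a representative is fixed, $\sigma(m,n)$ choices for $A$.

\medskip\noindent(c) If $m=n$, then $r=n$. If $n=1$, a sign row forces $c=(\frac12,\frac12)$, so all rows are $\pm(1,-1)$ and $r=\beta(1)=1$.

Let $n\ge2$. A sign row splits $\{0,\ldots,n\}$ into two blocks, each of $c$-weight $\frac12$. Suppose that a block is a singleton $\{j\}$. Then $c_j=\frac12$ and, since $c$ is positive, $\{j\}$ is a block of every sign row. This contradicts (ii). So all blocks have at least two elements. For $n=2$ this is impossible, whence $\vertex^{(2)}(\Diamond_m,\triangle_2)=\emptyset$ and $\beta(2)=0$.

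For $n=3$ the only candidates for sign rows are, up to sign, the three independent vectors
$$
(1,1,-1,-1),\qquad(1,-1,1,-1),\qquad(1,-1,-1,1).
$$
All three occur by (ii). Thus $\beta(3)=1$ and $c=(\frac14,\frac14,\frac14,\frac14)$. Every row now has sum zero and three entries $\pm1$, so its fourth entry is an odd integer in $[-1,1]$. Hence all rows are sign rows and $r=3$.

Finally, let $m>n\ge4$, and take $c$ proportional to $(n-2,1,\ldots,1)$. Put
\begin{align*}
a_i&=(-1,1,\ldots,1)-2p_i&&\text{for }1\le i\le n,\\
a_i&=\Big(\frac{4-n}{n-2},-1,-1,1,\ldots,1\Big)&&\text{for }n<i\le m.
\end{align*}
Then $Ac=0$. The first $n$ rows are sign rows. They are independent, since their last $n$ columns form a matrix with eigenvalues $n-2$ and $-2$. The other rows have exactly one entry in $(-1,1)$. So $A$ defines a vertex map with $r=n+1$.
\end{proof}

The proof of \cite[Theorem 5.4(a)]{GL} yields a restriction that is a vertex map, but does not control its rank. For general $P$ the rank can drop.

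\begin{example}\label{counter}
Write $s(y)=y_1+y_2+y_3$ and consider the $3$-polytope
$$
P=\{y\in\RR^3\ |\ \tfrac14s(y)-1\le y_j\le1,\ \ j=1,2,3\}.
$$
(It is bounded, as the lower bounds add up to $s(y)\ge-12$.) Let $f:\Diamond_4\to P$ be the rank $3$ linear map sending $e_1,e_2,e_3,e_4$ to
$$
(0,1,-1),\qquad(-1,0,1),\qquad(1,-1,0),\qquad(1,1,1).
$$
At $f(e_1)$ only the upper bound on $y_2$ and the lower bound on $y_3$ are attained, so $L_1^+=\RR(3,0,1)$. Likewise $L_1^-=\RR(3,1,0)$. By cyclic symmetry,
$$
L_i^+\cap L_i^-=0,\qquad V_i=\{u\in\RR^3\ |\ 4u_i=3s(u)\},\qquad i=1,2,3.
$$
Adding the three equations gives $s(u)=0$, so $V_1\cap V_2\cap V_3=0$. The point $f(e_4)$ is a vertex of $P$ and $f(-e_4)$ is interior, so $L_4^+=0$ and $L_4^-=V_4=\RR^3$. By Lemma \ref{axes}, $f\in\vertex^{(3)}(\Diamond_4,P)$.

Let $I\subset\{1,2,3,4\}$ have three elements. If $4\in I$, then $\bigcap_{i\in I}V_i$ is a line and $f|_{\Diamond(I)}$ is not a vertex map. If $I=\{1,2,3\}$, then $f|_{\Diamond(I)}$ has rank $2$. On the other hand, by Theorem \ref{diamondtodiamond} below, every injective vertex map $\nu_1:\Diamond_3\to\Diamond_4$ with $\nu_1(0)=0$ is an isomorphism onto some $\Diamond(I)$. So $f\circ\nu_1$ is never an injective vertex map, contrary to \cite[Theorem 5.4(a)]{GL}.
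\end{example}

\section{$\vertex(\Diamond_m,\Diamond_n)$}\label{Diamondtodiamond}

The proper faces of $\Diamond_n$ are simplices. By (\ref{reduction}), the vertex maps with $f(0)$ on the boundary are therefore covered by Theorem \ref{matrices}. The others are as follows.

\begin{theorem}\label{diamondtodiamond}
A map $f\in\Hom(\Diamond_m,\Diamond_n)$ with $f(0)\in\inte(\Diamond_n)$ is a vertex map if and only if $f(0)=0$ and $f$ sends vertices to vertices.
\end{theorem}

\begin{corollary}
$$
\#\vertex(\Diamond_m,\Diamond_n)=(2n)^m+\sum_{k=0}^{\min(m,n-1)}2^{k+1}\binom n{k+1}N(m,k).
$$
\end{corollary}

\begin{proof}
Theorem \ref{diamondtodiamond} accounts for $(2n)^m$ maps. For $k<n$, each of the $2^{k+1}\binom n{k+1}$ faces of dimension $k$ is the carrier of $f(0)$ for $N(m,k)$ vertex maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diamondtodiamond}]
Sufficiency is Lemma \ref{criterion}(b). Let $f$ be a vertex map, fix $i$, and put $x=f(e_i)$ and $y=f(-e_i)$. We claim that some vertex $u_i\in\Diamond_n$ satisfies
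$$
u_i\in[x],\qquad-u_i\in[y].
$$
This is clear if one of the two carriers is all of $\Diamond_n$. Otherwise $\|x\|_1=\|y\|_1=1$, while $\|x+y\|_1=2\|f(0)\|_1<2$. So $x_jy_j<0$ for some $j$, and $u_i=\sign(x_j)e_j$ will do. By Lemma \ref{criterion}(c), $f$ equals the linear map sending each $e_i$ to $u_i$.
\end{proof}

\noindent\emph{Notice.} The proof uses one property of the target: any two disjoint faces lie in opposite supporting hyperplanes. Applied to $[x]$ and $-[y]$, it shows that these faces meet when $f(0)$ is interior. This is Hanner's condition, which characterizes the unit balls of finite dimensional spaces with the $3.2$ intersection property \cite{Hanner,Lima}. So Theorem \ref{diamondtodiamond} holds with any such polytope in place of $\Diamond_n$.

\begin{thebibliography}{99}

\bibitem{ALM}
G.~Aubrun, F.~La Piana, and A.~M\"uller-Hermes, \emph{Factorization through Lorentz cones}, arXiv:2606.27825.

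\bibitem{Barrett}
J.~Barrett, \emph{Information processing in generalized probabilistic theories}, Phys. Rev. A \textbf{75} (2007), 032304.

\bibitem{BF}
T.~Bencze and P.~E.~Frenkel, \emph{On the signaling dimension of the cross-polytope}, arXiv:2610.05924.

\bibitem{HOM}
T.~Bogart, M.~Contois, and J.~Gubeladze, \emph{Hom-polytopes}, Math. Z. \textbf{273} (2013), 1267--1296; arXiv:1111.3880.

\bibitem{GL}
J.~Gubeladze and J.~Love, \emph{Vertex maps between $\triangle$, $\Box$, and $\Diamond$}, arXiv:1304.3775. (All statements and numbers cited refer to the arXiv text.)

\bibitem{Hanner}
O.~Hanner, \emph{Intersections of translates of convex bodies}, Math. Scand. \textbf{4} (1956), 65--87.

\bibitem{Jencova}
A.~Jen\v{c}ov\'a, \emph{Incompatible measurements in a class of general probabilistic theories}, Phys. Rev. A \textbf{98} (2018), 012133; arXiv:1705.08008.

\bibitem{KO}
A.~Kharoof and C.~Okay, \emph{Vertex structure of fiber products of probability polytopes}, arXiv:2603.19479.

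\bibitem{Lima}
\AA.~Lima, \emph{Intersection properties of balls in spaces of compact operators}, Ann. Inst. Fourier \textbf{28} (1978), no.~3, 35--65.

\bibitem{SB}
A.~J.~Short and J.~Barrett, \emph{Strong nonlocality: a trade-off between states and measurements}, New J. Phys. \textbf{12} (2010), 033034; arXiv:0909.2601.

\bibitem{ZiPOL}
G.~M.~Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics, vol.~152, Springer, 1995.

\end{thebibliography}

\end{document}
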